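# Completeness of the exact eigenstates in the Lesanovsky model and absence of matrix product scars at generic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five exact eigenstates are known in the Lesanovsky model of a Rydberg-blockaded ring. Three are due to Lesanovsky, and two were found by Mark, Lin and Motrunich in a numerical search for states of small Schmidt rank. We prove that this list is complete in two senses. For every value of the model parameter $z$, a long ring has no other eigenstate obtained from the ground state by a few-body operator, of any range. For any bound on the half-chain Schmidt rank and all but finitely many $z$, a long ring has no other momentum eigenstate within that bound, at any energy. In particular, the model has no exact matrix product scar when $z$ is transcendental.

## I. Introduction

Arrays of Rydberg atoms realize spin chains in which neighboring atoms are never excited together. Revivals observed in this regime [1] were traced to nonthermal "scar" eigenstates of the PXP model [2]. Some eigenstates of that model are known exactly [3], and the list has kept growing [4,5].

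Such states can be sought through a local equation that is sufficient [6], and for injective matrix product states (MPS) also necessary [7], for an MPS to be an eigenstate. This does not tell us when a list is complete. The equation has to be solved for every bond dimension, and quasiparticle states are not injective. The closest exclusion result we know concerns free fermions [8].

The Lesanovsky model [9] is a relative of the PXP model with an exact ground state and two exact excitations. Mark, Lin and Motrunich [10] added two more by scanning small rings for low Schmidt rank, and saw no others. They also identified approximate scars and built improving trial states for them. It remained open whether further exact states exist, with ranks too large to saturate on small rings or at finite energy density.

Here we settle this question for few-body states at every $z$, and for all momentum eigenstates of finite Schmidt rank at generic $z$. Section II reviews the model and Sec. III states the results. Section IV classifies the few-body eigenstates. Section V shows that finite Schmidt rank generically forces an eigenstate to be few-body. Two calculations are placed in the appendices.

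## II. Model

On a ring of $L$ sites, with $z>0$,

$$H=\sum_{j=1}^L P_{j-1}\,(X_j+z^{-1}n_j+zP_j)\,P_{j+1},\qquad P_j=1-n_j .\tag{1}$$

A configuration is a set $A$ of excited sites ("particles"), no two of them adjacent. The ground state is $|z\rangle=\sum_A(-z)^{|A|}|A\rangle$.

Put $\lambda=z^2$ and $\kappa=1+1/\lambda>1$. Let $\eta_\pm$ be the roots of

$$\eta^2-(\kappa+2)\eta+2=0,\qquad 0<\eta_+<1,\quad \eta_->2 .\tag{2}$$

Table I lists the known eigenstates [9,10], each written as $f|z\rangle$ with $f$ a function of the occupation numbers.

| State | $f$ | $E/z$ | $L$ |
|---|---|---|---|
| $z$ | $1$ | $0$ | all |
| $E_\pm$ | $\sum_j(-1)^j(\eta_\pm n_j+n_{j-1}n_{j+1})$ | $2\kappa-\eta_\pm$ | even |
| $E_2$ | $\sum_j(-1)^jn_jn_{j+3}$ | $2\kappa$ | even |
| $E_3$ | $\sum_j\sum_{k=3}^{L-3}(-1)^kn_{j-1}n_{j+1}n_{j+k}$ | $4\kappa-\eta_+-\eta_-$ | odd |

*Table I. The five known eigenstates. On a given ring their energies are distinct.*

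## III. Completeness of the known exact states

### A. Few-body states

Every state is $f|z\rangle$ for a unique $f=\sum_A\psi(A)\prod_{j\in A}n_j$. Its *degree* is the largest $|A|$ with $\psi(A)\ne0$. Any sum of operators acting on at most $m$ sites each, however far apart, takes $|z\rangle$ to a state of degree at most $3m$.

**Theorem 1.** *Fix $z>0$ and $N$. For all sufficiently large $L$, every eigenstate of degree at most $N$ is a multiple of a state in Table I.*

Hence no few-body ladder operator generates an exact tower over $|z\rangle$. Also, the successive corrections to the two-quasiparticle ansatz of Ref. [10] cannot close at a fixed degree.

### B. States of finite Schmidt rank

**Theorem 2.** *For each $\chi$ there is a finite set $Z_\chi$ of algebraic numbers with the following property. If $z\notin Z_\chi$ and $L$ is sufficiently large, every momentum eigenstate with half-chain Schmidt rank at most $\chi$ is a multiple of a state in Table I. A value $z$ can belong to $Z_\chi$ only if $H$ has an exact MPS eigenstate of nonzero energy density at that $z$.*

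No assumption is made on the energy or on the form of the state. An MPS with a fixed unit cell and bond dimension has momentum components of bounded rank, so the theorem covers it too.

### C. Rotated Hamiltonian

Write $H(f|z\rangle)=z(\mathcal Hf)|z\rangle$ and $\mathcal E=E/z$. Then

$$(\mathcal Hf)(A)=\lambda^{-1}\sum_{j\in A}[f(A)-f(A\setminus j)]+\sum_{j}{}'\,[f(A)-f(A\cup j)],\tag{3}$$

where the primed sum runs over sites at which a particle can be added. This operator is symmetric for the weights $\lambda^{|A|}$, and its kernel consists of the constants.

Expanding $P_{j-1}P_jP_{j+1}$ gives its action on the coefficients:

$$(\mathcal H\psi)(A)=\kappa|A|\psi(A)+\sum_{\rm hop}\psi(A')-\sum_{\rm add}\psi(A')-\sum_{\rm merge}\psi(A').\tag{4}$$

The allowed configuration $A'$ arises from $A$ by moving a particle one site, by adding a particle, or by replacing particles at $j\pm1$ with one at $j$. Up to a rescaling of the basis, this is the rotated Hamiltonian of Ref. [10].

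## IV. Few-body eigenstates

We first study Eq. (4) on nonempty finite configurations of the infinite line. The *diameter* of $A$ is $\max A-\min A$.

### A. One cluster

We examine the widest configurations first, as in proofs of nonintegrability [11]. Put $\tilde\phi(A)=(-1)^{\min A+|A|}\phi(A)$. For a configuration $B$, put

$$B_j^\Delta=\{j,j+\Delta\}\cup(B\cap[j+2,j+\Delta-2]).$$

Suppose that $\phi$ vanishes at diameters above $\Delta\ge2$. At each end of $B_j^{\Delta+1}$ exactly one hop or merge reduces the diameter, so

$$\widetilde{\mathcal H\phi}\,(B_j^{\Delta+1})=\tilde\phi(B_j^\Delta)-\tilde\phi(B_{j+1}^\Delta).\tag{5}$$

Define also

$$\Lambda_\Delta(\phi)=\sum_j\big[\tilde\phi(\emptyset_j^\Delta)-\tilde\phi(\{0\}_j^\Delta)\big],$$

to which only $2-\Delta\le j\le-2$ contribute. Equation (5) has two consequences.

(i) If $\phi$ and $\mathcal H\phi$ vanish at diameters above $\Delta\geq2$, then $\tilde\phi$ is constant at diameter $\Delta$. To see this, slide the window off the finite set $B$.

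(ii) If $\phi$ vanishes at diameters $\ge\Delta\ge4$, then $\Lambda_\Delta(\mathcal H\phi)=0$, because the sum telescopes.

Let $\mathcal C$ be the span of the five functions below. Each entry is multiplied by $(-1)^x$, and all other configurations have amplitude zero.

| | $\{x\}$ | $\{x-1,x+1\}$ | $\{x,x+3\}$ | eigenvalue of $\mathcal H$ |
|---|---|---|---|---|
| $a_\pm$ | $\eta_\pm$ | $1$ | $0$ | $2\kappa-\eta_\pm$ |
| $b_\pm$ | $\eta_\pm x$ | $x$ | $-1/\eta_\pm$ | $2\kappa-\eta_\pm$ |
| $c$ | $0$ | $0$ | $1$ | $2\kappa$ |

The eigenvalues follow from Eqs. (2) and (4). A unit translation acts as $\tau=-(1+\nu)$, where $\nu b_\pm=a_\pm$ and $\nu a_\pm=\nu c=0$. Under reflection, $a_\pm$ are even while $b_\pm$ and $c$ are odd.

**Lemma 1.** *An $\mathcal H$-invariant space of functions of uniformly bounded diameter lies in $\mathcal C$.*

**Proof:** Suppose that the largest diameter is $\Delta\ge4$. By (i), some $\phi$ in the space has $\tilde\phi=1$ at diameter $\Delta$. Applying (i) to $\mathcal H\phi$ gives $\Lambda_\Delta(\mathcal H\phi)=0$.

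By (ii), only the diameter-$\Delta$ part of $\phi$ contributes to this sum. Counting interior hops and additions, that part contributes to $\widetilde{\mathcal H\phi}$ the value $2\kappa+\Delta-3$ on $\{j,j+\Delta\}$ and $3\kappa+\Delta-4$ on $\{j,0,j+\Delta\}$. Thus $(\Delta-3)(1-\kappa)=0$, a contradiction.

So the diameter is at most 3, and by (i), $(-1)^x\phi(\{x,x+3\})$ is constant. The same holds for $\mathcal H\phi$, which by Eq. (4) makes $(-1)^x\phi(\{x-1,x+1\})$ affine in $x$. Applying this in turn to $\mathcal H\phi$ makes $(-1)^x\phi(\{x\})$ affine. These conditions define $\mathcal C$. ∎

### B. Two clusters

Call $\phi$ a *two-cluster function* with tensor $\Phi\in\mathcal C\otimes\mathcal C$ if the following holds beyond some diameter: $\phi(X\cup X')=\Phi(X,X')$ when a cluster $X$ of one of the three tabulated shapes lies to the left of another such cluster $X'$, and $\phi=0$ otherwise.

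The sum over added particles in Eq. (4) then has tails $\sum_j(-1)^j(\text{affine in }j)$, which we define by Abel summation. This affects only configurations of diameter at most 3. The *leading part* of $\Phi$ consists of its terms with the most factors $b_\pm$.

**Lemma 2.** *Consider a space of two-cluster functions, with a common threshold diameter, that is invariant under $\mathcal H$ and translations. The leading part of each of its tensors is antisymmetric and contains no $c$.*

The proof is given in Appendix A.

### C. Proof of Theorem 1

Suppose there are eigenvectors $\psi_i$ of bounded degree on rings of length $L_i\to\infty$, none in the span of Table I. Let $n\ge1$ be the largest integer such that, for every $s$, infinitely many $\psi_i$ are nonzero on a configuration with $n$ particles at mutual distances $\ge s$.

Among all such sequences choose one with the least $n$, and pass to a subsequence along which these distances diverge. For some $R$ and all large $i$, no configuration in the support has $n+1$ particles at mutual distances $\ge R$.

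**Null relations.** Let $r$ be a finite linear combination of nonempty configurations of the line, placed on the ring around an arbitrary origin. Call $r$ *$m$-null* if, for some $s$ and all large $i$, we have $\psi_i(r\cup Y)=0$ for every origin and every spectator configuration $Y$ that

- stays at distance $\ge s$ from the origin, and
- contains $m$ particles at mutual distances $\ge s$.

Let $\mathcal W_m$ be the space of functions on the line that vanish on all $m$-null $r$. It is translation invariant. By linear duality, any $r$ on which $\mathcal W_m$ vanishes is $m$-null.

Take a null $r$ and $s'\ge s$, and write the eigenvalue equation at $r\cup Y$, with $Y$ satisfying the two conditions for $s'+2$. Terms that change $Y$, or add a particle at distance $\ge s'$ from the origin, vanish because $r$ is null. Hence the remaining terms, which are the moves of $r$ with additions restricted to $|j|<s'$, form a null combination. Moreover, $r\cup j$ is null for large $|j|$. It follows that $\mathcal W_m$ is $\mathcal H$-invariant whenever it consists of functions of bounded diameter or of two-cluster functions.

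**Separated clusters.** Configurations of diameter $\ge R$ are $(n-1)$-null, so $\mathcal W_{n-1}\subset\mathcal C$ by Lemma 1. The relations defining $\mathcal C$ are therefore $(n-1)$-null. Apart from those of diameter $\geq R$, they are translates of finitely many relations, so one separation works for all of them.

Apply these relations to each of $n$ well separated clusters. The amplitude, with its alternating signs removed, is affine in each cluster position. The recurrences propagate through the connected region of well separated, ordered positions. So on that region $\psi_i$ is given by a single nonzero tensor $\Psi_i\in\mathcal C^{\otimes n}$. This tensor is an eigenvector of the sum of the one-cluster operators, with the eigenvalue of $\psi_i$, and

$$\Psi_i(X_1,\dots,X_n)=\Psi_i(X_2,\dots,X_n,X_1+L_i).\tag{6}$$

If $n=1$, Eq. (6) forces $L_i$ to be even and $\Psi_i\in{\rm span}(a_\pm,c)$. Then $\psi_i$ is in the span of Table I, a contradiction.

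Let $n\ge2$. Since the degree is bounded, a configuration of large diameter is either null or has a large gap. Using the part on each side of the gap as a spectator for the other shows that $\mathcal W_{n-2}$ consists of two-cluster functions with a common threshold. Let $\mathcal C_2$ be the space of their tensors.

Any linear functional that annihilates $\mathcal C_2$ can be written as a combination of well separated two-cluster configurations, and this combination is $(n-2)$-null. So for large $i$, $\Psi_i$ lies in $\mathcal C_2$ in every pair of adjacent slots.

**Closing the ring.** Multiply each coefficient of $\Psi_i$ by $L_i$ once for each factor $b_\pm$, and normalize. Pass to a limit $\Psi_\infty\ne0$ along a subsequence on which the parity of $L_i$ is fixed.

The rescaled $\mathcal C_2$ converges to the span of its leading parts. By Lemma 2, $\Psi_\infty$ is totally antisymmetric and contains no $c$. Translation by $L_i$ becomes $(-1)^{L_i}(1+\nu)$, so Eq. (6) gives

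$$\Psi_\infty=(-1)^{L_i+n-1}(1+\nu)\Psi_\infty ,$$

with $\nu$ acting in one slot. Since $\nu$ is nilpotent, $L_i+n$ is odd and $\Psi_\infty$ contains no $b_\pm$. Only $a_+$ and $a_-$ remain. Therefore $n=2$, $L_i$ is odd, and

$$\Psi_\infty\propto a_+\otimes a_--a_-\otimes a_+ ,$$

which is the tensor of $|E_3\rangle$.

The coefficient of $a_+\otimes a_-$ in $\Psi_i$ is thus nonzero, so $\psi_i$ has energy $E_3$. Subtract a multiple of $|E_3\rangle$ to cancel this coefficient. The result is again a sequence of counterexamples, with $n\le2$, and so with $n=2$ by minimality. The argument just given shows that its coefficient is nonzero along a subsequence, a contradiction. ∎

## V. Eigenstates of finite Schmidt rank

### A. Words and stable ideals

A particle covers its two adjacent bonds. Write $D$ for a particle and $M$ for an uncovered bond, so that a configuration is a cyclic word. Let $F$ be the free algebra on $M$ and $D$, graded by length, with $|M|=1$ and $|D|=2$.

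For $L\ge3$, Eq. (3) is the sum over cyclically adjacent letters of the substitutions

$$MM\mapsto MM-D,\qquad MD\mapsto0,\qquad D\beta\mapsto\lambda^{-1}(D-MM)\beta ,$$

where $\beta$ is either letter. Let $\mathsf h$ be the same sum on an open word. Call a graded ideal $\mathcal I$ *stable* if $\mathsf h(\alpha r\beta)\in\mathcal I$ for all $r\in\mathcal I$ and all letters $\alpha,\beta$.

In the next two subsections the field is any algebraically closed field of characteristic zero, and $\mathcal I$ is a stable ideal whose codimension in each length is uniformly bounded. We use the following published facts.

- A finitely generated algebra of at most linear growth satisfies a polynomial identity [12].
- The Jacobson radical of a finitely generated algebra with a polynomial identity is nilpotent [13], and its irreducible representations are finite dimensional [14].
- Every full matrix algebra has a multilinear polynomial whose values are scalars, not all zero [14].

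Let $\rho$ be an irreducible representation of $F/\mathcal I$ in which $M$ and $D$ are not both zero. Its image is a full matrix algebra. Let $P_\rho$ be the ideal spanned by the homogeneous elements of $\ker\rho$.

By the third fact, any graded ideal not contained in $P_\rho$ contains a homogeneous element $e$, of some length $p>0$, with $\rho(e)=1$. The spaces $\rho(F_\ell)\subset\rho(F_{\ell+p})$ stabilize, so $e$ and $P_\rho$ together generate all sufficiently long words. Hence no $P_{\rho'}$ strictly contains $P_\rho$.

Given finitely many distinct ideals $P_{\rho_j}$, we can therefore find homogeneous $e_i$ with $\rho_j(e_i)=\delta_{ij}$. Powers of the $e_i$ of equal length are independent modulo $\mathcal I$. So there are only finitely many ideals $P_\rho$.

### B. Irreducible representations give exact eigenstates

**Lemma 3.** *For each $\rho$ there is an $\epsilon$ such that $f_\ell(w)={\rm Tr}\,\rho(w)$ satisfies $\mathcal Hf_\ell=\epsilon\ell f_\ell$ on every ring of length $\ell\ge3$.*

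**Proof:** Write $P=P_\rho$ and $G(w)=\rho(\mathsf hw)$, and fix $e$ as above. We first show that

$$G(\alpha r\beta)=0\qquad(r\in P),\tag{7}$$

adapting the classical argument that derivations preserve the radical in characteristic zero.

Let $J$ be the product of the other ideals $P_{\rho'}$, or $F$ if there are none. Then $\rho(J)$ is the full matrix algebra. Take $r\in P$ and $x_i\in J$ homogeneous. Each $\alpha r\beta x_i$ lies in the Jacobson radical modulo $\mathcal I$. So $y=\prod_{i=1}^K\alpha r\beta x_i$ lies in $\mathcal I$, for a fixed $K$.

Apply the map $y\mapsto\mathsf h(eye)$, which preserves $\mathcal I$, $K$ times, and then apply $\rho$. A term vanishes if it leaves some copy of $r$ untouched. In a surviving term each block $\alpha r\beta$ therefore receives exactly one substitution. Hence

$$K!\,\prod_{i=1}^K G(\alpha r\beta)\,\rho(x_i)=0 .$$

The $\rho(x_i)$ span all matrices, so Eq. (7) follows.

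For a nonempty word $v$,

$$G(uvw)=G(uv)\rho(w)+\rho(u)G(vw)-\rho(u)G(v)\rho(w).$$

Since $e\alpha-\alpha e\in P$, Eq. (7) gives $G(ee\alpha\beta)=G(e\alpha e\beta)$. Expand the left side around $\alpha$ and the right side around the second $e$. With $Y_\beta=G(e\beta)$ and suitable matrices $\partial(\alpha)$, we get

$$G(\alpha\beta)=\rho(\alpha)Y_\beta-Y_\alpha\rho(\beta)+\partial(\alpha)\rho(\beta).\tag{8}$$

This is a local equation of the type studied in Refs. [6,7].

Extend $\partial$ by $\partial(uv)=\partial(u)\rho(v)+\rho(u)\partial(v)$. For $r\in P$, Eq. (8) telescopes to $G(\alpha r\beta)=\rho(\alpha)\partial(r)\rho(\beta)$, so $\partial(P)=0$. Applying this to $e\alpha-\alpha e$ shows that $\partial(e)$ is a scalar, which we call $\epsilon p$.

Then $\partial(w)-\epsilon|w|\rho(w)$ defines a derivation on $F/(P,e-1)$. The map $w\mapsto(s^{|w|}\rho(w))_{s^p=1}$ embeds this quotient in a product of matrix algebras and is onto each factor. The quotient is thus semisimple, and the derivation is inner:

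$$\partial(w)=\epsilon|w|\rho(w)+[X,\rho(w)].\tag{9}$$

On a ring the $Y$ terms of Eq. (8) cancel, and the commutator has zero trace. ∎

### C. No MPS scars at transcendental coupling

**Lemma 4.** *If $\lambda$ is transcendental, then $\epsilon=0$.*

**Proof:** Suppose that $\epsilon\ne0$, and define

$$\hat f(A)=\sum_{B\supset A}\lambda^{|B|}f_\ell(B).$$

By the symmetry of Eq. (3), $\hat f$ is a translation-invariant left eigenvector of the matrix (4), with eigenvalue $\epsilon\ell$. It is nonzero when $p$ divides $\ell$, because $\rho(e)=1$.

Orthogonality to the ground state gives, for all $\ell\ge3$,

$$0=\hat f(\emptyset)={\rm Tr}\,\Theta^\ell,\qquad \Theta=\begin{pmatrix}\rho(M)&\lambda\rho(D)\\1&0\end{pmatrix}.$$

So $\Theta^k=0$ for some $k$. In $\hat f(A)$, the sum over sites between two consecutive particles of $A$ produces a block of a power of $\Theta$. Thus

$$\hat f(A)=0\quad\text{if two cyclically consecutive particles of }A\text{ are}\ge k\text{ apart.}\tag{10}$$

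The number $\epsilon$ is algebraic over $\mathbb Q(\lambda)$. Identify $\mathbb Q(\lambda,\epsilon)$ with a field of convergent Puiseux series at $\lambda=0$. The conditions on $\hat f$ are linear over this field, so for each multiple $\ell\geq3$ of $p$ they have a nonzero solution in it. Normalize the solution to have a finite nonzero limit $\hat f_0$ as $\lambda\to0$.

The matrix $\lambda\mathcal H$ equals $|A|+O(\lambda)$. Hence $\hat f_0$ has a definite particle number $N_0=\ell\lim\lambda\epsilon$, and the other sectors of $\hat f$ are $O(\lambda)$. Dividing the $N_0$-particle equation by $\lambda$ shows that $\hat f_0$ is an eigenvector of the hopping term.

On cyclic words, hopping is the exchange $MD\leftrightarrow DM$. So $\hat f_0$ is an eigenstate of an XX ring with $\ell-2N_0$ holes. By Eq. (10), it never has $k$ consecutive holes. Appendix B shows that this implies $\ell-2N_0\le C(k)$. Since $\ell$ can be arbitrarily large, $\lim\lambda\epsilon=1/2$.

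Now fix an even multiple $\ell\ge\max(k,4)$ of $p$, and take $\lambda$ small and positive. Conjugating Eq. (4) by $(-1)^{|A|}$ makes all its entries nonnegative. It is irreducible on nonempty configurations, because hops, additions and merges connect any two of them. By the Perron–Frobenius theorem, its top left eigenvector is translation invariant and has no zero entry there.

Among translation-invariant vectors, $\ell/2$ is the largest eigenvalue of $|A|$ and is simple. So the top eigenvector is our $\hat f$. But Eq. (10) gives $\hat f(\{0\})=0$, a contradiction. ∎

If $\epsilon=0$, each $f_\ell$ is constant. With $d=D-MM$, this says that ${\rm Tr}\,\rho(dw)=0$ for all nonempty words $w$, so $\rho(d)=0$. If this holds for every $\rho$, then $d$ lies in the nilpotent Jacobson radical. We conclude:

(∗) *If $\epsilon=0$ for every $\rho$, there is a $K$ such that every word in $M$ and $d$ with at least $K$ letters $d$ lies in $\mathcal I$.*

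### D. Proof of Theorem 2

**The ideal of an eigenstate.** Let $f$ be a momentum eigenstate with half-chain rank at most $\chi$. Schmidt ranks of disjoint regions obey $r_A\le r_{AB}\,r_{AC}$ [15]. Every interval of length at most $L/2$ is the intersection of two half chains, and longer intervals are complements of these. So every interval has rank at most $\chi^2$.

Let $\mathcal I^f$ be spanned by the homogeneous $r$ with $f(rv)=0$ for all words $v$ of complementary length. It includes everything longer than $L$. Since $f(\alpha w)$ is a phase times $f(w\alpha)$, this is a two-sided ideal. The matrix $f(uv)$ is a rescaled submatrix of the Schmidt matrix of an interval, so the codimension in each length is at most $\chi^2$.

The ideal is stable. In the eigenvalue equation at $\alpha r\beta v$, every term outside $\mathsf h(\alpha r\beta)v$ contains $r$ intact and vanishes.

**Passing to a limit.** Let $Z_\chi$ be the set of $z$ at which the classification fails for infinitely many $L$. Suppose it is infinite or contains a transcendental number. Choose $z_i\in Z_\chi$ that are pairwise distinct, or all equal to that number. By Theorem 1 there are momentum eigenstates $f_i$ at $z_i$ with rank at most $\chi$ and degree at least $i$.

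Fix a nonprincipal ultrafilter. The corresponding ultrapower of $\mathbb C$ is an algebraically closed field in which $\lambda=(z_i^2)$ is transcendental. In each length, take the ultraproduct of the finite-dimensional spaces $\mathcal I^{f_i}$. The result is a stable ideal with codimensions at most $\chi^2$.

By Lemmas 3 and 4, (∗) applies. Only finitely many words have length at most $K(\chi^2+2)$. So for infinitely many $i$, all such words with $K$ letters $d$ lie in $\mathcal I^{f_i}$.

**Bounding the degree.** Take such an $i\geq K$. The coefficient $\psi_i(A)$ is $f_i$ evaluated on the word for $A$ with every $D$ replaced by $d$. Among the words $dM^{g_1}dM^{g_2}\cdots$ with the largest number of letters $d$ and nonzero amplitude, choose the one with lexicographically least $(g_1,g_2,\dots)$.

Suppose two of its runs have length at least $\chi^2$, and let $x$ be the subword between them. The $\chi^2+1$ elements $M^sxM^{\chi^2-s}$ are linearly dependent modulo $\mathcal I^{f_i}$. Solving for the term with the largest $s$ expresses our amplitude through lexicographically smaller words, all of which vanish. This is impossible.

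So at most one run is long. After a rotation, the word begins with a piece of length at most $K(\chi^2+2)$ that contains $K$ letters $d$. Its amplitude is then zero, a contradiction. Thus $Z_\chi$ is finite and consists of algebraic numbers.

Finally, let $z\in Z_\chi$ and repeat the construction with $z_i=z$. The same contradiction is avoided only if some $\rho$ has $\epsilon\ne0$. Equations (8) and (9) on letters, together with $\rho(e)=1$ and $\epsilon\neq0$, are finitely many polynomial conditions, so they also have a complex solution. That solution is an MPS eigenstate of energy $z\epsilon L$ on every ring whose length $L\geq3$ is a multiple of $p$. ∎

## VI. Conclusion

The five known states are all the few-body eigenstates of a long Lesanovsky ring. For transcendental $z$ they are also all its momentum eigenstates of bounded Schmidt rank. This turns the numerical observation of Ref. [10] into a theorem for arbitrarily large ranks and for the whole spectrum. It also shows that the approximate scars found there are not exact MPS at generic coupling.

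We have not shown that the finite sets $Z_\chi$ are empty, so isolated algebraic couplings with an exact MPS scar remain possible. Our thresholds in $L$ are not explicit, and the results concern the Schmidt rank rather than the entanglement entropy. It would be interesting to determine how fast the ranks of the other eigenstates grow.

## Appendix A: Contact conditions for two clusters

We prove Lemma 2. After adding its mirror image, we may assume that the space is reflection invariant.

By Lemma 1, its functions with $\Phi=0$ lie in $\mathcal C$, so the space is finite dimensional. Translation has only the eigenvalue $-1$ on $\mathcal C$ and only $+1$ on $\mathcal C\otimes\mathcal C$. Its generalized $+1$ eigenspace therefore maps bijectively onto the space of tensors. In particular, each translation-invariant eigenvector $\Phi$ in that space comes from a translation-invariant eigenfunction $\phi$. Write its eigenvalue as $\mathcal E=4\kappa+t$.

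**Contact terms.** Let $[g_1,\dots,g_s]$ be the indicator of all configurations whose consecutive particles are $g_1+2,\dots,g_s+2$ apart. Number the cluster shapes $\{x\}$, $\{x,x+2\}$, $\{x,x+3\}$ as 1, 2, 3. Let $W_{ij}(g)$ be the indicator of shape $i$ followed at distance $g+2$ by shape $j$. For example, $W_{23}(g)=[0,g,1]$. Then

$$\phi=\phi^0+\gamma,\qquad \phi^0=\sum_{i,j}\sum_{g\ge0}(-1)^gp_{ij}(g)W_{ij}(g).$$

Here $\gamma$ has bounded diameter. The $p_{ij}$ are affine, and constant if $i$ or $j$ equals 3.

From now on we drop terms of diameter at most 3. On the left cluster, $\mathcal H$ acts as

$$\begin{aligned}
W_{1j}(g)&\mapsto\kappa W_{1j}(g)+W_{1j}(g+1)+W_{1j}(g-1)-W_{2j}(g-1),\\
W_{2j}(g)&\mapsto2\kappa W_{2j}(g)+W_{3j}(g)+W_{3j}(g-1)-W_{1j}(g)-W_{1j}(g+2),\\
W_{3j}(g)&\mapsto2\kappa W_{3j}(g)+W_{2j}(g)+W_{2j}(g+1)-W_{1j}(g)-W_{1j}(g+3)\\
&\qquad+U_j(g)+U_j(g-1).
\end{aligned}$$

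Terms with argument $-1$ are absent. The $U_j$ contain left clusters of diameter 4, and they cancel in $\mathcal H\phi^0$. The right cluster gives the mirror image.

At large $g$ the eigenvalue equation includes

$$tp_{33}=0,\quad tp_{23}=p_{13}-p_{22}',\quad tp_{32}=p_{31}-p_{22}',\quad tp_{22}(g)=p_{12}(g+1)+p_{21}(g+1),\tag{A1}$$

where $p_{22}'$ is the slope of $p_{22}$. What remains comes from the missing sources with $g<0$:

$$\begin{aligned}(\mathcal H-\mathcal E)\phi^0=\sum_j\Big\{&\big(p_{1j}(-1)+p_{2j}(-2)-p_{3j}\big)W_{1j}(0)+\big(p_{3j}-p_{2j}(-1)\big)W_{1j}(1)\\&+p_{3j}\big(W_{2j}(0)-W_{1j}(2)\big)\Big\}+\text{mirror}.\end{aligned}\tag{A2}$$

The mirror term has $p_{ij}\to p_{ji}$ and reversed configurations. We also need the following formulas and their mirror images:

$$\begin{aligned}
\mathcal H[1,1]&=3\kappa[1,1]+[2,1]+[1,2]+[0,2]+[2,0]+[0,1]+[1,0]\\&\qquad-[0,0,1]-[1,0,0]-[0,0,0]-[4],\\
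\mathcal H[0,1]&=3\kappa[0,1]+[1,1]+[0,2]+[1,0]+[0,0]-[0,0,0]-[3],\\
\mathcal H[2]&=2\kappa[2]+2[3]-[0,1]-[1,0],\\
\mathcal H[0,0]&=3\kappa[0,0]+[0,1]+[1,0]-[2].
\end{aligned}$$

**Obstructions.** Let $\gamma_0$ be translation invariant and of bounded diameter. Suppose that the residual

$$\mathcal R=(\mathcal H-\mathcal E)(\phi^0+\gamma_0)=(\mathcal H-\mathcal E)(\gamma_0-\gamma)$$

vanishes above diameter $\Delta\ge4$. The tilde of a translation-invariant function changes sign under translation. By (i), $\gamma_0-\gamma$ must then vanish at diameters $\ge\Delta$. By (ii), $\Lambda_\Delta(\mathcal R)=0$. In terms of the coefficients of $\mathcal R$,

$$\Lambda_4=\mathcal R_{[2]}+\mathcal R_{[0,0]},\quad\Lambda_5=\mathcal R_{[0,1]}-\mathcal R_{[1,0]},\quad\Lambda_6=\mathcal R_{[4]}+\mathcal R_{[0,2]}+\mathcal R_{[2,0]}-\mathcal R_{[1,1]}.$$

If $p_{33}\ne0$, then $t=0$ and $\Phi\propto c\otimes c$. Normalize $p_{33}=1$ and take $\gamma_0=[1,1]$. Diameter 7 cancels, and diameter 6 leaves

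$$(2-\kappa)[1,1]+[0,2]+[2,0]-[0,0,0]-[4].$$

Then $\Lambda_6=\kappa-1\ne0$, a contradiction. So $p_{33}=0$.

Put $u=p_{23}$, $v=p_{32}$ and $q=p_{22}(-2)$. The choice $\gamma_0=u[0,1]+v[1,0]$ cancels diameter 6. By Eq. (A1),

$$\mathcal R_{[0,1]}=(2-\kappa)u+v-q,\qquad\mathcal R_{[1,0]}=(2-\kappa)v+u-q,\qquad\mathcal R_{[3]}=-u-v .$$

Hence $\Lambda_5=(1-\kappa)(u-v)$, and $u=v$.

Adding $u[2]+y[0,0]$ to $\gamma_0$, with $y=(\kappa-2)u+q$, cancels diameter 5. It leaves

$$\mathcal R_{[0,0]}=p_{13}+p_{31}+(t+2)q-(\kappa+t)y,\qquad\mathcal R_{[2]}=-p_{13}-p_{31}-(2\kappa+t)u-y .$$

Their sum is $\Lambda_4=(1-\kappa)\,[q+(\kappa+2+t)u]$. We have shown that

$$p_{33}=0,\qquad u=v,\qquad q+(\kappa+2+t)u=0 .\tag{A3}$$

**Tensors without $b$.** These are translation invariant. The possible values $t=0,\,-\eta_\sigma,\,-\eta_\sigma-\eta_{\sigma'}$, with $\sigma,\sigma'=\pm$, are six distinct numbers by Eq. (2). We treat them separately.

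- The case $t=0$ has been excluded.
- For $t=-\eta_\sigma$, we have $q=0$ and $\kappa+2+t=2/\eta_\sigma\ne0$. So $u=v=0$ and the tensor vanishes.
- In the other cases $u=0$, so $q=0$. Here $q$ is the sum of the coefficients of the tensor.

Only multiples of $a_+\otimes a_--a_-\otimes a_+$ survive.

**Leading part with two factors $b$.** Applying $(\tau-1)^2$ replaces $b_\sigma\otimes b_{\sigma'}$ by $2a_\sigma\otimes a_{\sigma'}$ and removes all other terms. The previous case then shows that the leading part is antisymmetric.

**Leading part with one factor $b$.** Applying $\tau-1$ shows that the leading part contains no $c$, and that it has the form

$$\sum_{\sigma,\sigma'}\big(\mu_{\sigma\sigma'}\,b_\sigma\otimes a_{\sigma'}+\mu'_{\sigma\sigma'}\,a_\sigma\otimes b_{\sigma'}\big)$$

with $\mu+\mu'$ antisymmetric. Subtract the mirror image of the tensor. The terms with one $b$ then have matrices $\mu+\mu'^{T}$ and its transpose, both antisymmetric. They form a multiple of

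$$b_+\otimes a_--b_-\otimes a_++a_-\otimes b_+-a_+\otimes b_- .$$

This tensor is translation invariant, has $t=-\eta_+-\eta_-$, and has $u=-v=1/\eta_+-1/\eta_-\ne0$. Terms without $b$ at this value of $t$ do not change $u$ or $v$. By Eq. (A3) the multiple is zero. So $\mu'=-\mu^T$, which is the required antisymmetry. ∎

## Appendix B: XX eigenstates without long runs of holes

We show that an eigenstate $|\xi\rangle$ of an XX ring that never has $k$ consecutive holes has at most $C(k)=2k\Pi+2^k$ holes. Here $\Pi$ is the product of the primes up to $4k$. We use Mann's theorem [16]: if a sum of $s$ roots of unity with coefficients $\pm1$ vanishes, and no proper subsum vanishes, then the ratios of the roots have order dividing the product of the primes up to $s$.

Apply the Jordan–Wigner transformation, and use the boundary condition appropriate to $|\xi\rangle$ on the whole Fock space. The modes $c_\zeta^\dagger$ are labelled by roots of unity $\zeta$ and have energies $\zeta+\zeta^{-1}$. The hypothesis says that $c_j^\dagger\cdots c_{j+k-1}^\dagger|\xi\rangle=0$ for all sites $j$. In terms of modes,

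$$\sum_{|Q|=k}\Big(\prod_{\zeta\in Q}\zeta\Big)^{j}\,V(Q)\,c_Q^\dagger|\xi\rangle=0 ,$$

where $c_Q^\dagger=\prod_{\zeta\in Q}c^\dagger_\zeta$ and $V(Q)\ne0$ is a Vandermonde determinant. Terms with different total momentum or different energy must vanish separately.

Suppose there are more than $C(k)$ holes, and take a Slater determinant that occurs in $|\xi\rangle$. Among its empty modes, choose $Q=\{\zeta_1,\dots,\zeta_k\}$ so that

- the $2k$ numbers $\zeta_i^{\pm\Pi}$ are distinct, and
- no nonempty subset of $Q$ has $\prod\zeta_i^2=1$.

This can be done one mode at a time, since each step excludes at most $C(k)$ modes.

Let $Q'$ be a set of $k$ modes with the same energy as $Q$. Split the resulting vanishing sum of $4k$ terms into minimal vanishing subsums. By Mann's theorem, the $2k$ terms $\zeta_i^{\pm1}$ lie in different subsums. Each is therefore paired with exactly one term from $Q'$, so $Q'$ arises by inverting some elements of $Q$. If the total momenta also agree, the second condition gives $Q'=Q$.

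Hence $c_Q^\dagger|\xi\rangle=0$. This is impossible, because the modes of $Q$ are all empty in a determinant that occurs in $|\xi\rangle$. ∎
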